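\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\langle x\rangle}
\newcommand{\pr}[1]{\langle\,\cdot\,,#1\rangle\,#1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Threshold expansion for the Pauli operator]{A short proof of the threshold resolvent expansion for the Pauli operator in dimension two}
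\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kova\v r\'{\i}k found all singular terms in the low energy expansion of the resolvent of a two-dimensional Pauli operator with a decaying magnetic field. We give a short proof of this result which covers all values of the flux at once and needs less decay. It rests on one estimate in the exterior of a disc and on explicit quasimodes. The singular part turns out to be diagonal in a basis of zero modes given by orthogonal polynomials, so that no reference resolvent has to be expanded and no matrix has to be inverted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{\bf Introduction and outline}

\subsection{The set up}\label{ssec-setup}
Let $A:\R^2\to\R^2$ be a bounded vector potential with magnetic field $B=\operatorname{curl}A$. The two components of the Pauli operator are
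\[
P_\pm(A)=(i\nabla+A)^2\pm B \qquad\text{in } L^2(\R^2),
\]
with form domain $H^1(\R^2)$. We study $R_\pm(\lambda,A)=(P_\pm(A)-\lambda)^{-1}$ as $\lambda\to0$ under the following hypothesis, in which $\x=(1+|x|^2)^{1/2}$.

\begin{assumption}\label{ass}
$B$ is continuous and $|B(x)|\lesssim\x^{-\rho}$ for some $\rho>5$.
\end{assumption}

We write $z=x_1+ix_2=re^{i\theta}$, $\bar\partial=\frac12(\partial_1+i\partial_2)$, and
\[
\alpha=\frac1{2\pi}\int B(y)\,dy,\qquad h(x)=-\frac1{2\pi}\int B(y)\log|x-y|\,dy .
\]
Then $h\in C^1$ has a bounded gradient, and $A=(\partial_2h,-\partial_1h)+\nabla\chi$ with a real Lipschitz function $\chi$. With $g=h+i\chi$ one has the Aharonov--Casher factorization \cite{ac}
\begin{equation}\label{factor}
P_-(A)=Q^*Q,\qquad P_+(A)=QQ^*,\qquad Q=-2i\,e^{g}\,\bar\partial\,e^{-g}.
\end{equation}
Since $|e^g|\asymp\x^{-\alpha}$, the space
\[
\NN=\{p(z)\,e^{g}:\ p\text{ a polynomial of degree}\le\alpha\}\qquad(\NN=\{0\}\text{ if }\alpha<0)
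\]
consists of bounded solutions of $P_-(A)u=0$. Its elements with $\deg p<\alpha-1$ form the kernel of $P_-(A)$ in $L^2$; the others are resonant states.

As in Jensen and Kato \cite{jk}, we work in the spaces $H^{k,s}$ with norms $\|u\|_{k,s}=\|\x^s(1-\Delta)^{k/2}u\|_{L^2}$, and $\B(k,s;k',s')$ stands for the bounded operators from $H^{k,s}$ to $H^{k',s'}$. Recall that $\|u\|_{1,s}\asymp\|u\|_{0,s}+\|\nabla u\|_{0,s}$ and that $H^{-k,-s}$ is dual to $H^{k,s}$ under $\langle u,v\rangle=\int u\bar v$. We put $L^{2,s}=H^{0,s}$.

The spectral parameter ranges over $\C\setminus[0,\infty)$, with $0<\arg\lambda<2\pi$, and
\[
\kappa=-i\sqrt\lambda,\qquad\text{so that}\quad \kappa^2=-\lambda,\quad \re\kappa>0 .
\]
\emph{All estimates are uniform in $\arg\lambda$.} For $\lambda>0$ the symbol $R_\pm(\lambda,A)$ means the boundary value from above, which exists in $\B(0,s;0,-s)$, $s>1/2$, by the limiting absorption principle (see \cite[Sec.~1.2]{ko} and the references there). Uniform bounds pass to this limit, so the positive half-axis requires no separate argument.

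\subsection{Main results}
The singular part of $R_\pm(\lambda,A)$ was determined by Kova\v r\'{\i}k \cite{ko}, for $\rho>7$ and in $\B(-1,s;1,-s)$ with $s>3$. There are three cases, non-integer, integer and zero flux \cite[Thms.~5.6, 6.5, 7.1, 7.4, Cor.~7.6]{ko}, each with its own proof. We derive all of them from a single formula. Theorem \ref{thm-main} below says that for $\rho>5$, $s>2$ and every $\alpha\in\R$,
\begin{equation}\label{intro}
R_-(\lambda,A)=\sum_{0\le k\le\alpha}\frac{\pr{e_k}}{2\pi\kappa\,\dfrac{K_{\alpha-k-1}(\kappa)}{K_{\alpha-k}(\kappa)}+c_k\,\kappa^2}+\OO(1)\qquad\text{in }\B(-1,s;1,-s).
\end{equation}
Here $K_\nu$ is the Macdonald function, $e_k=p_k(z)e^g$, where $p_k$ is the monic orthogonal polynomial of degree $k$ for the weight $e^{2h}$, and $c_k$ is a renormalized value of $\int|e_k|^2$; see Definition \ref{def}. For $\alpha<0$ the sum is empty. Complex conjugation gives the formula for $R_+$. Inserting the series of $K_\nu$ yields the expansions of \cite{ko}, with all coefficients expressed through $h$ (Theorems \ref{thm-nonint} and \ref{thm-int}).

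\subsection{Key ingredients of the proof}
The proof in \cite{ko} expands the resolvent of a reference operator up to $\OO(\lambda^2)$ in all angular momentum channels, building on \cite{ko15}. It then matches two descriptions of the zero modes and inverts a matrix by the Feshbach formula. We replace these steps by the following two.

\subsubsection*{\bf An a priori bound} The function $|K_\nu(\kappa r)|$ decreases in $r$. This bounds the exterior Green function by a logarithm, for all channels and all energies at once. By compactness, $P_-(A)-\lambda$ is then uniformly bounded below on a complement of $\NN$.

\subsubsection*{\bf Quasimodes} At infinity a zero mode is a sum of terms $r^{-\nu}e^{i\ell\theta}$. We replace each $r^{-\nu}$ by $K_\nu(\kappa r)/K_\nu(\kappa)$. The pairing of the resulting quasimodes with the zero modes is an explicit integral, and in the basis $(e_k)$ it is diagonal up to negligible errors.

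\subsection{Remarks}
\subsubsection*{\bf Earlier work} Attaching a Macdonald tail to a zero mode is an idea of Frank, Morozov and Vugalter \cite[Sec.~2.1]{fmv}, who used such trial functions at negative energies for radial, compactly supported fields. Passing to a gauge close to the Aharonov--Bohm gauge is taken from \cite{ko}. The reduction to finitely many equations is a form of the Grushin method \cite{sz}, and the compactness argument is of the kind familiar from the limiting absorption principle \cite{ag}. Monotonicity of the modulus of Hankel functions is a standard tool for the exterior Helmholtz problem, see e.g.\ \cite{cm}. A different approach to low energy expansions in the plane, through resolvent identities, is developed in \cite{cd} for compactly supported perturbations and in \cite{cdy} for several Aharonov--Bohm poles. The papers \cite{ba,bk} on perturbed Pauli operators build on the expansions of \cite{ko}.

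\subsubsection*{\bf Scope} We prove the expansions with remainder $\OO(1)$, and no lemma of \cite{ko} or \cite{ko15} is used. The supplementary results of \cite{ko} on bounded terms, such as \cite[Thm.~5.8, Props.~5.10, 6.8]{ko}, and the applications given there are not treated.

\medskip
\noindent{\bf Convention.} The results become stronger when $\rho$ and $s$ decrease. In the proofs we therefore assume
\begin{equation}\label{rho-s}
5<\rho<6,\qquad 2<s<\tfrac12(\rho-1).
\end{equation}
This implies $s<\rho-3$, so that $\x^{2-\rho}\in L^{2,s}\subset L^1$. We abbreviate $P=P_-(A)$ and denote the unit disc by $\D$.

\section{\bf Preliminary results}

\subsection{Macdonald functions}
We use the standard series, recurrence relations and exponential decay of $K_\nu=K_{-\nu}$ \cite[\S\S10.25--10.31]{dlmf}. We also need Macdonald's product formula \cite[Eq.~10.32.18]{dlmf}, \cite[\S13.71]{wa}: if $|\arg a|,|\arg b|<\pi$ and $|\arg(a+b)|<\pi/4$, then
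\[
K_\nu(a)K_\nu(b)=\frac12\int_0^\infty\exp\Big(-\frac t2-\frac{a^2+b^2}{2t}\Big)K_\nu\Big(\frac{ab}t\Big)\frac{dt}t .
\]
For real $\nu$, $\re a>0$ and $b=\bar a$, the substitution $\tau=|a|^2/t$ turns this into
\[
|K_\nu(a)|^2=\frac12\int_0^\infty\exp\Big(-\frac{|a|^2}{2\tau}-\tau\cos(2\arg a)\Big)K_\nu(\tau)\,\frac{d\tau}\tau .
\]
As $K_\nu(\tau)>0$, we see that
\begin{equation}\label{mono}
r\mapsto|K_\nu(\kappa r)|\quad\text{is positive and decreasing.}
\end{equation}
Hence we may define
\[
q_\nu(r)=\frac{K_\nu(\kappa r)}{K_\nu(\kappa)},\qquad M_\nu=\frac{\kappa K_{\nu-1}(\kappa)}{K_\nu(\kappa)},
\]
and $|q_\nu(r)|\le1$ for $r\ge1$.

\begin{lem}\label{lem-q}
Let $\nu\ge0$ and $r\ge1$. Then
\begin{equation}\label{q-bound}
|q_\nu(r)-r^{-\nu}|\le|M_\nu|\,r,\qquad \big|\big(q_\nu(r)-r^{-\nu}\big)'\big|\le(1+\nu)|M_\nu|,
\end{equation}
and
\begin{equation}\label{q-int}
\kappa^2\int_1^\infty q_\nu(t)\,t^{1-\nu}\,dt=M_\nu .
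\end{equation}
\end{lem}

\begin{proof}
Put $d=q_\nu-r^{-\nu}$. The relation $(a^\nu K_\nu(a))'=-a^\nu K_{\nu-1}(a)$ gives $(r^\nu d)'=-M_\nu r^\nu q_{\nu-1}$. Since $d(1)=0$ and $|q_{\nu-1}|\le1$, we get $|d|\le|M_\nu|r$. The second bound follows from $d'=-\nu d/r-M_\nu q_{\nu-1}$. For \eqref{q-int} integrate the relation $(a^{1-\nu}K_{\nu-1}(a))'=-a^{1-\nu}K_\nu(a)$.
\end{proof}

Let $\gamma$ be Euler's constant, and put
\[
\Lambda=-\log\frac\kappa2-\gamma,\qquad \zeta(\nu)=-\frac{4^{\nu-1}\,\Gamma(\nu)\,e^{i\pi\nu}}{\pi\,\Gamma(1-\nu)}\quad(0<\nu\notin\Z).
\]

\begin{lem}\label{lem-M}
As $\lambda\to0$,
\begin{align}
2\pi M_\nu&=-\frac{\lambda^\nu}{\zeta(\nu)}-\frac{\pi\lambda}{\nu-1}+\OO(|M_\nu|^2),&&0<\nu\notin\Z,\label{M-nonint}\\
M_0^{-1}&=\Lambda+\OO(|\kappa\Lambda|^2),\qquad M_\nu=\frac{\kappa^2}{2\nu-2+M_{\nu-1}},&&\nu\ge1.\label{M-rec}
\end{align}
In particular $|M_\nu|$ is comparable to $|\Lambda|^{-1}$, $|\kappa|^{2\nu}$, $|\kappa^2\Lambda|$, $|\kappa|^2$ for $\nu=0$, $0<\nu<1$, $\nu=1$, $\nu>1$ respectively. Thus
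\begin{equation}\label{M-order}
|\kappa|^2\lesssim|M_{\nu'}|\lesssim|M_\nu|\to0\qquad\text{for fixed }\nu'\ge\nu\ge0,
\end{equation}
and
\begin{equation}\label{M-large}
M_\nu=\kappa^2\int_1^\infty r^{1-2\nu}\,dr+\OO(|\kappa^2M_{\nu-1}|)\qquad\text{for }\nu>1 .
\end{equation}
\end{lem}

\begin{proof}
For $t\notin\Z$ one has $2K_t(\kappa)=\sum_\pm\Gamma(\pm t)(\kappa/2)^{\mp t}(1+\OO(\kappa^2))$. Taking $t=\nu-1$ and $t=\nu$ gives
\[
M_\nu=\Big[\frac{2\,\Gamma(1-\nu)}{\Gamma(\nu)}\Big(\frac\kappa2\Big)^{2\nu}+\frac{\kappa^2}{2\nu-2}\Big]\Big(1+\OO\big(|\kappa|^{2\min\{\nu,1\}}\big)\Big).
\]
This is \eqref{M-nonint}, because $\kappa^{2\nu}=e^{-i\pi\nu}\lambda^\nu$. Equation \eqref{M-rec} follows from $K_0(\kappa)=\Lambda+\OO(\kappa^2\Lambda)$, $\kappa K_1(\kappa)=1+\OO(\kappa^2\Lambda)$ and $\kappa K_\nu=\kappa K_{\nu-2}+(2\nu-2)K_{\nu-1}$. The remaining claims are immediate from these two equations.
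\end{proof}

\subsection{An estimate outside the unit disc}
In the region $r>1$ consider the Aharonov--Bohm differential expression
\[
H_0=(i\nabla+A_0)^2,\qquad A_0=\alpha\,r^{-2}(-x_2,x_1).
\]
On functions $v(r)e^{i\ell\theta}$, $\ell\in\Z$, it acts as $-\partial_r^2-r^{-1}\partial_r+\nu^2r^{-2}$ with $\nu=|\alpha-\ell|$. Therefore
\begin{equation}\label{H0-sol}
H_0\big(r^{-\nu}e^{i\ell\theta}\big)=0,\qquad (H_0-\lambda)\big(q_\nu\,e^{i\ell\theta}\big)=0 .
\end{equation}
Let $[v](r)$ denote the norm of $v(r,\cdot)$ in $L^2(0,2\pi)$.

\begin{lem}\label{lem-ext}
Let $v\in H^2(\{r>1\})$ and $(H_0-\lambda)v=f$. Then
\[
\sup_{r\ge1}\,[v](r)\le[v](1)+C_s\,\|r^sf\|_{L^2(\{r>1\})},
\]
where $C_s$ depends only on $s$.
\end{lem}

\begin{proof}
Assume that the right side is finite. Let $v_\ell,f_\ell$ be the Fourier coefficients in $\theta$, and let $q=q_{|\alpha-\ell|}$. The Wronskian $\omega=r(qv_\ell'-q'v_\ell)=rq^2(v_\ell/q)'$ satisfies $\omega'=-rqf_\ell$. It is integrable on $(1,\infty)$, since $q$ and $q'$ decay exponentially. Hence $\omega(\tau)=\int_\tau^\infty qf_\ell\,t\,dt$, and
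\[
v_\ell(r)=v_\ell(1)\,q(r)+\int_1^r\frac{d\tau}\tau\int_\tau^\infty\frac{q(r)\,q(t)}{q(\tau)^2}\,f_\ell(t)\,t\,dt .
\]
Here $r,t\ge\tau$, so by \eqref{mono} the quotient has modulus at most one. Thus
\[
|v_\ell(r)|\le|v_\ell(1)|+\int_1^\infty|f_\ell(t)|\,t\log t\,dt\le|v_\ell(1)|+C_s\Big(\int_1^\infty|f_\ell|^2\,t^{2s+1}dt\Big)^{1/2}.
\]
Now take the $\ell^2$-norm in $\ell$.
\end{proof}

\section{\bf The gauge, the zero modes and the a priori bound}

\subsection{The gauge}
Multiplication by $e^{i\chi}$, with $\chi$ real and Lipschitz, is an isomorphism of $H^{k,s}$ for $k=0,\pm1$. Formula \eqref{intro} is covariant under such transformations, so we are free to choose $\chi$. With $w=y_1+iy_2$ let
\[
\vartheta_j=\frac1{2\pi}\int B(y)\,w^j\,dy,\qquad T(z)=\sum_{j=1}^3\frac{\vartheta_j}{j\,z^j},
\]
and fix a real $\chi\in C^\infty(\R^2)$ which equals $\im T$ for $r\ge1$.

\begin{lem}\label{lem-gauge}
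For $r\ge1$ we have $g=-\alpha\log r+T(z)+b$, where $b$ is real and
\[
|b|+r|\nabla b|\lesssim r^{2-\rho}.
\]
Moreover $P=H_0+W$ for $r>1$, where $W$ is a first order operator with
\begin{equation}\label{W}
\|r^s\,Wv\|_{L^2(\{r>1\})}\lesssim\|v\|_{1,-s}.
\end{equation}
\end{lem}

\begin{proof}
Let $b=h+\alpha\log r-\re T$. Then
\[
(\partial_1-i\partial_2)\,b=-\frac1{2\pi}\int B(y)\Big(\frac1{z-w}-\sum_{j=0}^3\frac{w^j}{z^{j+1}}\Big)dy=-\frac1{2\pi z^4}\int\frac{B(y)\,w^4}{z-w}\,dy .
\]
Since $5<\rho<6$, scaling gives $\int|y|^{4-\rho}|x-y|^{-1}dy=Cr^{5-\rho}$. Hence $|\nabla b|\lesssim r^{1-\rho}$. Splitting the integral at $|y|=r/2$ shows that $h+\alpha\log r=-\frac1{2\pi}\int B\log|1-w/z|\,dy=\OO(1/r)$. So $b\to0$ at infinity, and $|b|\lesssim r^{2-\rho}$.

Next, $A_1+iA_2=-2i\bar\partial g$ and $\bar\partial T=0$. Thus $A-A_0=(\partial_2b,-\partial_1b)$ and $\dv A=0$ for $r>1$. The coefficients of $W=2i(A-A_0)\cdot\nabla+|A|^2-|A_0|^2-B$ are therefore $\OO(r^{1-\rho})$, and \eqref{W} follows from $2s<\rho-1$.
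\end{proof}

In this gauge $\dv A=\Delta\chi$ is bounded, and
\[
Pv=-\Delta v+2i\dv(Av)+(|A|^2-B-i\dv A)\,v .
\]
By the Kato--Rellich theorem $P$ has domain $H^2(\R^2)$ and core $C_0^\infty$. In particular $v\in H^2$ whenever $v\in L^2$ and $Pv\in L^2$ in the sense of distributions. Since $\|v\|_{1,-s}=\|(1-\Delta)v\|_{-1,-s}$, the same formula gives
\begin{equation}\label{elliptic}
\|v\|_{1,-s}\lesssim\|v\|_{0,-s}+\|Pv\|_{-1,-s},\qquad v\in H^{1,-s}.
\end{equation}

\subsection{An orthogonal basis of zero modes}
Let $\alpha\ge0$ and $u=p(z)e^g\in\NN$. Both $u$ and $\nabla u$ are bounded. Expand $p\,e^T=\sum_{\ell\le\deg p}a_\ell z^\ell$ in a Laurent series and define the \emph{tail} of $u$ by
\[
u^0=\sum_{\ell=-3}^{\deg p}a_\ell\,r^{\ell-\alpha}e^{i\ell\theta}\quad\text{for }r\ge1,\qquad u^0=0\quad\text{in }\D .
\]
For $r\ge1$ we have $u=r^{-\alpha}p\,e^Te^b$, so Lemma \ref{lem-gauge} gives
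\begin{equation}\label{tail}
|u-u^0|\lesssim\x^{2-\rho},\qquad\text{hence}\quad u-u^0\in L^{2,s}.
\end{equation}
If $v\in\NN$ has Laurent coefficients $a'_\ell$, then $I(u,v)=\int(u\bar v-u^0\overline{v^0})$ converges absolutely, and as $t\to\infty$
\begin{equation}\label{fp}
\int_{r<t}u\bar v\,dx=I(u,v)+2\pi\sum_{\ell\ge-3}a_\ell\,\overline{a'_\ell}\int_1^tr^{1-2(\alpha-\ell)}dr+o(1).
\end{equation}
Only the terms with $\ell\ge\alpha-1$ diverge. Hence the limits in the next definition exist.

\begin{defin}\label{def}
For an integer $k$ with $0\le k\le\alpha$ let $e_k=p_k(z)e^g$, where $p_k$ is the monic polynomial of degree $k$ such that
\begin{equation}\label{orth}
\lim_{t\to\infty}\int_{r<t}p_k(z)\,\bar z^{\,j}\,e^{2h}\,dx=0\qquad\text{for all integers }0\le j<\min\{k,\alpha-1\}.
\end{equation}
If $k=\alpha\ge1$, we require in addition that the coefficient of $z^{k-1}$ in $p_k$ be $-\vartheta_1$. Let
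\[
c_k=\lim_{t\to\infty}\Big(\int_{r<t}|e_k|^2dx-2\pi\int_1^tr^{1-2(\alpha-k)}dr\Big)\quad\text{if }k<\alpha,\qquad c_k=0\quad\text{if }k=\alpha,
\]
and
\[
\mu_k(\lambda)=2\pi M_{\alpha-k}+c_k\,\kappa^2,\qquad \eps_k=|M_{\alpha-k}| .
\]
\end{defin}

The polynomial $p_k$ exists and is unique. Indeed, \eqref{orth} is a linear system for its free coefficients, and the matrix of this system is the Gram matrix of linearly independent functions $z^je^h\in L^2$. The $e_k$ form a basis of $\NN$. We denote their Laurent coefficients by $a_{k\ell}$. Then $a_{kk}=1$, and since $e^T=1+\vartheta_1/z+\dots$, the additional requirement says that
\begin{equation}\label{extra}
a_{\alpha,\alpha-1}=0\qquad\text{if }1\le\alpha\in\Z .
\end{equation}
If $\alpha-k\le1$, then $\kappa^2=o(\eps_k)$. If $\alpha-k>1$, then
\begin{equation}\label{ck}
c_k=\|e_k\|_{L^2}^2-\frac{\pi}{\alpha-k-1},
\end{equation}
and $\mu_k/\kappa^2\to\|e_k\|^2_{L^2}$ by \eqref{M-large}. In both cases, for small $\lambda$,
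\begin{equation}\label{mu-size}
|\mu_k(\lambda)|\asymp\eps_k\gtrsim|\lambda|,\qquad\eps_k\to0,\qquad\mu_k(\bar\lambda)=\overline{\mu_k(\lambda)} .
\end{equation}

\subsection{The a priori bound}
Here $\alpha\in\R$ is arbitrary. The first lemma is a version of the Aharonov--Casher theorem.

\begin{lem}\label{lem-ac}
If $v\in H^1_{\rm loc}$ solves $Pv=0$ and $[v]$ is essentially bounded on $(1,\infty)$, then $v\in\NN$.
\end{lem}

\begin{proof}
Let $\xi=\min\{1,(2-\log r/\log t)_+\}$ with $t>1$. By \eqref{factor} we have $\langle Qv,Q(\xi^2v)\rangle=0$. Since $Q(\xi^2v)=\xi^2Qv-4i\xi(\bar\partial\xi)v$, this gives
\[
\|\xi Qv\|_{L^2}^2\le4\,\|v\nabla\xi\|_{L^2}^2\lesssim\frac1{\log^2t}\int_t^{t^2}\frac{dr}r=\frac1{\log t}.
\]
Letting $t\to\infty$ we get $Qv=0$, so $e^{-g}v$ is entire. As $[e^{-g}v](r)\lesssim r^\alpha$, its Taylor coefficients of order greater than $\alpha$ vanish.
\end{proof}

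\begin{prop}\label{prop-apriori}
There is a constant $C$ such that, for all sufficiently small $\lambda\in\C\setminus[0,\infty)$,
\[
\|v\|_{1,-s}\le C\,\|(P-\lambda)v\|_{0,s}
\]
holds for every $v\in H^2(\R^2)$ which is orthogonal to $\NN$ in $L^2(\D)$.
\end{prop}

\begin{proof}
By \eqref{elliptic} it suffices to bound $\|v\|_{0,-s}$. If this is impossible, there are $\lambda_j\to0$ and $v_j\in H^2$, orthogonal to $\NN$ in $L^2(\D)$, such that $\|v_j\|_{0,-s}=1$ and $f_j=(P-\lambda_j)v_j\to0$ in $L^{2,s}$.

By \eqref{elliptic} the sequence $(v_j)$ is bounded in $H^{1,-s}$, and so $[v_j](1)$ is bounded by the trace theorem. For $r>1$ we have $(H_0-\lambda_j)v_j=f_j-Wv_j$. Lemma \ref{lem-ext} and \eqref{W} now show that
\[
\sup_j\,\sup_{r\ge1}\,[v_j](r)<\infty .
\]
In particular $\int_{r>t}\x^{-2s}|v_j|^2\lesssim t^{2-2s}$ uniformly in $j$. By Rellich's theorem a subsequence converges strongly in $L^{2,-s}$ and weakly in $H^{1,-s}$. Its limit $v$ satisfies $\|v\|_{0,-s}=1$ and the hypotheses of Lemma \ref{lem-ac}, so $v\in\NN$. But $v$ is also orthogonal to $\NN$ in $L^2(\D)$. Hence it vanishes on $\D$, and therefore everywhere. This is a contradiction.
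\end{proof}

\section{\bf Resolvent expansion of the Pauli operator; arbitrary flux}

\subsection{Quasimodes}
In this subsection $\alpha\ge0$. Fix a smooth function $\eta$ with $\eta=0$ for $r\le1$ and $\eta=1$ for $r\ge2$. Let
\[
e_k^\kappa=\sum_{\ell=-3}^ka_{k\ell}\,q_{\alpha-\ell}(r)\,e^{i\ell\theta}\quad\text{for }r\ge1,\qquad e_k^\kappa=0\quad\text{in }\D,
\]
and define
\[
d_k=e_k^\kappa-e_k^0,\qquad u_k=e_k+\eta\,d_k,\qquad f_k=(P-\lambda)u_k .
\]

\begin{lem}\label{lem-quasi}
We have $u_k\in H^2\cap L^{2,s}$, $u_k=e_k$ in $\D$, and
\begin{equation}\label{quasi}
\|u_k-e_k\|_{1,-s}+\|f_k\|_{0,s}\lesssim\eps_k .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{q-bound} and \eqref{M-order},
\begin{equation}\label{dk}
|d_k|+|\nabla d_k|\lesssim\eps_k\,r\qquad(r>1).
\end{equation}
Since $s>2$, this bounds $u_k-e_k=\eta d_k$. Next, $Pe_k=0$, and $(H_0-\lambda)d_k=\lambda e_k^0$ for $r>1$ by \eqref{H0-sol}. Hence
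\[
f_k=-\lambda\,(e_k-\eta e_k^0)+[H_0,\eta]\,d_k+W(\eta d_k).
\]
In $L^{2,s}$ the first term is $\OO(|\lambda|)$ by \eqref{tail}, and the other two are $\OO(\eps_k)$ by \eqref{dk} and \eqref{W}. This proves \eqref{quasi}. Finally, $u_k=(e_k-\eta e_k^0)+\eta e_k^\kappa$ lies in $L^{2,s}$ because $e_k^\kappa$ decays exponentially. Then $Pu_k=f_k+\lambda u_k\in L^{2,s}$ as well, so $u_k\in H^2$.
\end{proof}

\begin{lem}\label{lem-diag}
For $0\le j,k\le\alpha$,
\[
\langle f_k,e_j\rangle=\delta_{jk}\,\mu_k(\lambda)+\OO(\eps_j\eps_k).
\]
\end{lem}

\begin{proof}
Let $\xi_t=1-\eta(\cdot/t)$. Then $P(\xi_te_j)=[P,\xi_t]e_j$ tends to zero uniformly as $t\to\infty$. Since $u_k$ and $Pu_k$ are integrable, it follows that $\langle Pu_k,e_j\rangle=\lim\langle u_k,P(\xi_te_j)\rangle=0$. Thus $\langle f_k,e_j\rangle=\kappa^2\int u_k\bar e_j$. Now split
\[
u_k\bar e_j=\big(e_k\bar e_j-e_k^0\,\overline{e_j^0}\,\big)+e_k^\kappa\,\overline{e_j^0}+d_k\,\big(\eta\,\bar e_j-\overline{e_j^0}\,\big).
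\]
The middle term is integrated by \eqref{q-int}. The integral of the last term is $\OO(\eps_k)$ by \eqref{dk} and \eqref{tail}. As $|\kappa|^2\lesssim\eps_j$, we obtain
\begin{equation}\label{matrix}
\langle f_k,e_j\rangle=\kappa^2I(e_k,e_j)+2\pi\sum_{\ell=-3}^{\min\{j,k\}}a_{k\ell}\,\overline{a_{j\ell}}\,M_{\alpha-\ell}+\OO(\eps_j\eps_k).
\end{equation}

Suppose first that $\min\{j,k\}<\alpha-1$, or that $j=k<\alpha$. Put $J=\max\{j,k\}$. Every index $\ell<J$ in the sum satisfies $\alpha-\ell>1$ and $\alpha-\ell-1\ge\alpha-J$. By \eqref{M-large} and \eqref{M-order} we may replace the corresponding $M_{\alpha-\ell}$ by $\kappa^2\int_1^\infty r^{1-2(\alpha-\ell)}dr$, with an error $\OO(|\kappa|^2\eps_J)=\OO(\eps_j\eps_k)$. Compare the result with \eqref{fp}. If $j\ne k$, it equals $\kappa^2\lim_{t\to\infty}\int_{r<t}e_k\bar e_j$, which is zero by \eqref{orth}. If $j=k$, the term $\ell=k$ is left untouched and the result is $2\pi M_{\alpha-k}+c_k\kappa^2=\mu_k$.

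Two cases remain, both with $\alpha\in\Z$. If $\{j,k\}=\{\alpha-1,\alpha\}$, the term $\ell=\alpha-1$ in \eqref{matrix} vanishes by \eqref{extra}. All other terms are $\OO(|\kappa|^2)$, and $|\kappa|^2=|M_0M_1|=\eps_j\eps_k$. If $j=k=\alpha$, all terms other than $2\pi M_0=\mu_\alpha$ are $\OO(|M_1|+\eps_\alpha^2)=\OO(\eps_\alpha^2)$.
\end{proof}

\subsection{Expansion of $R_\pm(\lambda,A)$}

\begin{thm}\label{thm-main}
Let $B$ satisfy Assumption \ref{ass}, let $A$ be any bounded vector potential of $B$, and let $s>2$. Then, as $\lambda\to0$,
\begin{equation}\label{main}
R_-(\lambda,A)=\sum_{0\le k\le\alpha}\frac{\pr{e_k}}{\mu_k(\lambda)}+\OO(1)\qquad\text{in }\B(-1,s;1,-s),
\end{equation}
with $e_k$ and $\mu_k$ from Definition \ref{def}. In particular $R_-(\lambda,A)=\OO(1)$ if $\alpha<0$.
\end{thm}

\begin{proof}
Let $S(\lambda)$ be the difference between $R_-(\lambda,A)$ and the sum in \eqref{main}. We first bound it in $\B(0,s;1,-s)$. If $\alpha<0$, this bound is Proposition \ref{prop-apriori}, so let $\alpha\ge0$.

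Let $\|f\|_{0,s}\le1$ and $u=R_-(\lambda,A)f$. Since $u_k=e_k$ in $\D$, there are $\beta_k\in\C$ such that $v=u-\sum\beta_ku_k$ is orthogonal to $\NN$ in $L^2(\D)$. Put
\[
\sigma=1+\sum_k\eps_k|\beta_k| .
\]
We have $(P-\lambda)v=f-\sum\beta_kf_k$. Hence Proposition \ref{prop-apriori} and \eqref{quasi} give $\|v\|_{1,-s}\lesssim\sigma$, and then
\begin{equation}\label{u-approx}
\Big\|u-\sum_k\beta_ke_k\Big\|_{1,-s}\lesssim\sigma .
\end{equation}
Let $\tilde u_j$ and $\tilde f_j$ be the functions $u_j$ and $f_j$ formed with $\bar\lambda$ in place of $\lambda$; this does not change $\eps_j$. Since $P$ is self-adjoint,
\[
\langle f,\tilde u_j\rangle=\langle u,\tilde f_j\rangle .
\]
By \eqref{quasi} the left side is $\langle f,e_j\rangle+\OO(\eps_j)$. By \eqref{u-approx}, \eqref{quasi} and Lemma \ref{lem-diag} the right side is $\mu_j(\lambda)\beta_j+\OO(\sigma\eps_j)$. Dividing by $\mu_j(\lambda)$ and using \eqref{mu-size}, we get
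\begin{equation}\label{beta}
\beta_j=\frac{\langle f,e_j\rangle}{\mu_j(\lambda)}+\OO(\sigma).
\end{equation}
Consequently $\sigma\lesssim1+\sigma\sum_j\eps_j$, and so $\sigma\lesssim1$ for small $\lambda$. Now \eqref{u-approx} and \eqref{beta} show that $\|S(\lambda)f\|_{1,-s}\lesssim1$.

To finish, note that $S(\lambda)^*=S(\bar\lambda)$. By duality $\|S(\lambda)f\|_{0,-s}\lesssim\|f\|_{-1,s}$. Moreover,
\[
P\,S(\lambda)f=f+\lambda S(\lambda)f+\sum_k\frac{\lambda}{\mu_k(\lambda)}\,\langle f,e_k\rangle\,e_k ,
\]
and by \eqref{mu-size} the right side is $\OO(\|f\|_{-1,s})$ in $H^{-1,-s}$. Inequality \eqref{elliptic} gives $\|S(\lambda)f\|_{1,-s}\lesssim\|f\|_{-1,s}$.
\end{proof}

\begin{cor}\label{cor-plus}
Under the hypotheses of Theorem \ref{thm-main},
\begin{equation}\label{plus}
R_+(\lambda,A)=\sum_{0\le k\le-\alpha}\frac{\pr{e_k^+}}{\mu_k^+(\lambda)}+\OO(1)\qquad\text{in }\B(-1,s;1,-s).
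\end{equation}
Here $\overline{e_k^+}$ and $\mu_k^+$ are the objects which Definition \ref{def} assigns to the potential $-A$. In particular $R_+(\lambda,A)=\OO(1)$ if $\alpha>0$.
\end{cor}

\begin{proof}
Complex conjugation intertwines $P_+(A)$ and $P_-(-A)$. Apply Theorem \ref{thm-main} to $R_-(\bar\lambda,-A)$.
\end{proof}

\section{\bf The singular terms in explicit form}

We keep the hypotheses of Theorem \ref{thm-main}, and the expansions of $R_\pm$ are meant in $\B(-1,s;1,-s)$, $s>2$. Let $\alpha>0$, and let $n$ be the number of integers $k$ with $0\le k<\alpha-1$. By \eqref{orth} the functions $e_0,\dots,e_{n-1}$ form an orthogonal basis of $\ker P_-(A)$. Let $P_0$ be the orthogonal projection onto this kernel, and put
\[
\psi=\frac{e_{n-1}}{\|e_{n-1}\|^2_{L^2}}\quad\text{if }n\ge1,\qquad\psi=0\quad\text{if }n=0 .
\]
By \eqref{mu-size}, an error $\OO(\eps_k^2)$ in $\mu_k$ changes $1/\mu_k$ only by $\OO(1)$. If $\alpha-k>2$, then \eqref{M-large} and \eqref{ck} give $\mu_k=-\lambda\|e_k\|_{L^2}^2+\OO(\lambda^2)$, so such a $k$ contributes only its share of $-\lambda^{-1}P_0$. It remains to evaluate $\mu_k$ for $\alpha-k\le2$.

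\subsection{Non-integer flux}

\begin{thm}\label{thm-nonint}
Let $0<\alpha\notin\Z$ and $\alpha'=\alpha-n\in(0,1)$. Then $R_+(\lambda,A)=\OO(1)$ and
\begin{equation}\label{nonint}
\begin{aligned}
R_-(\lambda,A)=-\lambda^{-1}P_0&+\frac{\zeta(1+\alpha')^{-1}\,\lambda^{\alpha'-1}}{1+\omega\,\lambda^{\alpha'}}\,\pr{\psi}\\
&-\frac{\zeta(\alpha')\,\lambda^{-\alpha'}}{1+\mathfrak c\,\zeta(\alpha')\,\lambda^{1-\alpha'}}\,\pr{e_n}+\OO(1),
\end{aligned}
\end{equation}
where
\[
\omega=\frac{\|\psi\|_{L^2}^2}{\zeta(1+\alpha')},\qquad
\mathfrak c=\lim_{t\to\infty}\Big(\int_{r<t}|e_n|^2dx-\frac{\pi\,t^{2-2\alpha'}}{1-\alpha'}\Big).
\]
\end{thm}

\begin{proof}
We have $\mathfrak c=c_n-\pi/(1-\alpha')$. Equations \eqref{M-nonint} and \eqref{ck} thus give
\[
\mu_n=-\frac{\lambda^{\alpha'}}{\zeta(\alpha')}-\mathfrak c\,\lambda+\OO(\eps_n^2),\qquad
\mu_{n-1}=-\lambda\,\|e_{n-1}\|_{L^2}^2\,\big(1+\omega\lambda^{\alpha'}\big)+\OO(\lambda^2),
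\]
the latter if $n\ge1$. Insert this into \eqref{main} and use $\frac1{1+a}=1-\frac a{1+a}$ with $a=\omega\lambda^{\alpha'}$.
\end{proof}

\subsection{Integer flux}

\begin{thm}\label{thm-int}
Let $0<\alpha\in\Z$. Then $R_+(\lambda,A)=\OO(1)$ and
\begin{equation}\label{int}
\begin{aligned}
R_-(\lambda,A)=-\lambda^{-1}P_0&+\frac{\pr{e_{\alpha-1}}}{\pi\lambda\,(\log\lambda-{\rm w})}\\
&-\log\lambda\,\Big(\frac1{4\pi}\,\pr{e_\alpha}+\frac\pi4\,\pr{\psi}\Big)+\OO(1),
\end{aligned}
\end{equation}
where ${\rm w}=i\pi+\log4-2\gamma+c_{\alpha-1}/\pi$. If $\alpha=0$, then
\begin{equation}\label{zero}
R_\pm(\lambda,A)=-\frac{\log\lambda}{4\pi}\,\pr{e^{\mp h+i\chi}}+\OO(1).
\end{equation}
\end{thm}

\begin{proof}
By \eqref{M-rec},
\[
M_0^{-1}=\Lambda+o(1),\qquad M_1=\kappa^2\Lambda+\OO(|M_1|^2),\qquad M_2=\tfrac12\kappa^2-\tfrac14\kappa^4\Lambda+\OO(\kappa^4).
\]
Since $2\Lambda=-\log\lambda+i\pi+\log4-2\gamma$, we find
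\[
\frac1{\mu_\alpha}=-\frac{\log\lambda}{4\pi}+\OO(1),\qquad
\mu_{\alpha-1}=\pi\lambda\,(\log\lambda-{\rm w})+\OO(\eps_{\alpha-1}^2),
\]
and, using \eqref{ck},
\[
\mu_{\alpha-2}=-\lambda\,\|e_{\alpha-2}\|_{L^2}^2+\frac\pi4\,\lambda^2\log\lambda+\OO(\lambda^2),
\]
whenever the index is non-negative. Insert these into \eqref{main} and \eqref{plus}.
\end{proof}

For $\alpha<0$ the roles of $R_+$ and $R_-$ are exchanged. By Corollary \ref{cor-plus}, equations \eqref{nonint} and \eqref{int} then hold for $R_+$, with $|\alpha|$, $e_k^+$, $\mu_k^+$ in place of $\alpha$, $e_k$, $\mu_k$.

\begin{rem}
Equations \eqref{nonint}, \eqref{int} and \eqref{zero} are the expansions of \cite[Thm.~5.6, Thm.~6.5, Cor.~7.6]{ko}. There the states and constants are described through the coefficient of $\lambda$ in the reference resolvent. The unbounded terms of an expansion are determined by the resolvent, so Definition \ref{def} is an intrinsic description of the same data. In the notation of \cite{ko}, $e_n$ takes the place of $\varphi^-$, $e_{\alpha-1}$ that of $\varphi_2^-$, and $\pr{\psi}$ that of $|d_n^-|^2\pr{\psi^-}$.

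Two details of \cite[Thm.~6.5]{ko} need care. First, for $\alpha=1$ it is $\psi$, not $\varphi_2^-$, that drops out, as already noted in \cite{ba}. Second, $e_\alpha$ corresponds to the combination $\varphi_1^--\varkappa\varphi_2^-$, in which the term of order $r^{-1}$ cancels, whereas the arXiv version prints the mixed terms with a plus sign. The minus sign is forced by translation covariance: if $B$ is radial about $z_0$, the state must be $(z-z_0)^\alpha e^g$, and then indeed $\vartheta_1=\alpha z_0$.
\end{rem}

\section{\bf The Dirac operator}

For $m\ge0$ let $D_m(A)=\left(\begin{smallmatrix}m&Q^*\\ Q&-m\end{smallmatrix}\right)$. Denote the finite sums in \eqref{main} and \eqref{plus} by $\Sigma_-(\lambda)$ and $\Sigma_+(\lambda)$. The next statement gives the singular terms at both thresholds, for all $m$ and $\alpha$; compare \cite[Thm.~8.1, Cor.~8.3]{ko}.

\begin{cor}
Let $B$ satisfy Assumption \ref{ass} and let $s>2$. If $\im E>0$ and $\lambda=E^2-m^2\to0$, then
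\[
(D_m(A)-E)^{-1}=\begin{pmatrix}(E+m)\,\Sigma_-(\lambda)&0\\0&(E-m)\,\Sigma_+(\lambda)\end{pmatrix}+\OO(1)\qquad\text{in }\B(0,s;0,-s).
\]
\end{cor}

\begin{proof}
By \eqref{factor},
\[
(D_m(A)-E)^{-1}=\begin{pmatrix}(E+m)\,R_-(\lambda,A)&Q^*R_+(\lambda,A)\\ Q\,R_-(\lambda,A)&(E-m)\,R_+(\lambda,A)\end{pmatrix}.
\]
The operators $Q$ and $Q^*$ belong to $\B(1,-s;0,-s)$, and $Qe_k=Q^*e_k^+=0$. Now apply \eqref{main} and \eqref{plus}.
\end{proof}

\end{document}
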